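\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Iad}{\mathcal I_{\rm ad}}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\hh}{\mathsf h}

\begin{document}

\begin{center}
{\Large\bf Optimal stability for the reconstruction of early states\\[1mm] of prostate cancer growth from the tumour image alone}
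\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study the backward problem for a phase-field model of prostate cancer that couples the tumour with a nutrient and with the prostate-specific antigen (PSA). The known stability theorems require all three fields at the final time on the whole organ. We show that the nutrient need not be measured. In every $C^2$ domain, the tumour and the PSA on a set of positive measure determine the whole initial state, provided that a tumour is present. The tumour alone determines the initial tumour and nutrient, unless its boundary flux is one of a countable list of multiples of the mean curvature. This exception cannot occur if the boundary has a flat or concave point. Both reconstructions are Lipschitz stable on finite-dimensional sets. If a piece of the boundary is analytic, we obtain the optimal logarithmic rate $|\log\eps|^{-1/2}$ and the optimal order of growth of the Lipschitz constant. If moreover the nutrient diffuses at least as fast as the tumour, the logarithm of this constant is asymptotically the same as for complete data.

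\medskip\noindent
{\bf Key words:} phase field; parabolic system; backward problem; partial data; compatibility conditions; optimal stability.

\medskip\noindent
{\bf AMS (MOS) Subject Classification:} 35R30, 35K51, 35K58, 35B60, 92C50.
\end{abstract}

\section{Introduction}

A prostate tumour is often imaged only once before a treatment is chosen. A growth model can supply the missing history if it can be run backwards from that image. One must then ask whether the image contains enough information, and how much its errors are amplified. We address these questions for the model of \cite{CGLMRR}, in the form without therapies used in \cite{BCFLR}:
\begin{alignat}{2}
&\partial_t\phi-\lambda\Delta\phi=-F'(\phi)+m(\sigma)\hh'(\phi)&&\text{in }Q_T,\label{eq:phi}\\
&\partial_t\sigma-\eta\Delta\sigma=(S_h-\gamma_h\sigma)(1-\phi)+(S_c-\gamma_c\sigma)\phi\qquad&&\text{in }Q_T,\\
&\partial_tp-D\Delta p+\gamma_pp=\alpha_h(1-\phi)+\alpha_c\phi&&\text{in }Q_T,\\
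&\phi=0,\quad\dn\sigma=\dn p=0&&\text{on }\partial\Omega\times(0,T),\\
&(\phi,\sigma,p)(0)=u_0=(\phi_0,\sigma_0,p_0)&&\text{in }\Omega.\label{eq:ic}
\end{alignat}
Here $\Omega\subset\R^N$, $N=2,3$, is the organ, $Q_T=\Omega\times(0,T)$, and $T$ is the time of the scan. The unknowns are the tumour phase $\phi$, the nutrient $\sigma$ and the tissue PSA $p$. The function $F$ is a double-well potential, $\hh$ interpolates between the two phases, and $m$ is the net proliferation rate.

Beretta, Cavaterra, Fornoni, Lorenzo and Rocca \cite{BCFLR} proved that $(\phi,\sigma,p)(T)$, known on all of $\Omega$, determines $u_0$. Under an $H^1$ bound, they showed that a data error $\eps$ causes an $L^2$ error of order at most $|\log\eps|^{-1/4}$ \cite[Theorem 3.5]{BCFLR}. Their main result \cite[Theorem 3.10]{BCFLR} is a Lipschitz estimate on finite-dimensional sets. Conditional stability has also been obtained by Carleman estimates, for general semilinear systems in \cite{CY} and for a Cahn--Hilliard tumour model in \cite{ABCFY}. All these results use every component of the final state. A scan, however, shows only $\phi(T)$. Indeed, the simulations in \cite{BCFLR2} use this datum alone, while the accompanying theory needs all three fields. The results on one-component measurements in \cite{CGR,BCGY,LYC} involve observations over a time interval. The one-time observation estimates in \cite{PW,BP} concern scalar equations.

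We show that a single snapshot of the tumour determines two unknown functions. Let $\omega\subset\Omega$ be any set of positive measure, and suppose that $\phi_0\not\equiv0$.
\begin{itemize}
\item In every $C^2$ domain, $(\phi,p)(T)|_\omega$ determines $(\phi_0,\sigma_0,p_0)$ if $\alpha_c\ne\alpha_h$. The datum $\phi(T)|_\omega$ alone determines $(\phi_0,\sigma_0)$ under a non-resonance condition that can be checked on $\phi(T)$. This condition is automatic unless the mean curvature of $\partial\Omega$ is everywhere positive, and it is generic in all cases. Both problems are Lipschitz stable on compact finite-dimensional sets (Theorems \ref{thm:uniq} and \ref{thm:lip}).
\item Suppose that non-resonance holds at a point near which $\partial\Omega$ is analytic, and that $\eta\ge\lambda$. Let $\mu$ be the Dirichlet quotient of the difference of two initial data. Then
\begin{equation}\label{eq:intro}
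\norm{(\phi_0^1-\phi_0^2,\sigma_0^1-\sigma_0^2)}_{L^2(\Omega)}
\le e^{T\mu+C(1+\sqrt\mu)\log(2+\mu)}\norm{\phi_1(T)-\phi_2(T)}_{L^2(\omega)}
\end{equation}
(Theorem \ref{thm:sharp}). For $\eta<\lambda$ we obtain the exponent $C(1+\mu)$. In both cases the logarithmic rate $|\log\eps|^{-1/2}$ follows (Corollary \ref{cor:log}).
\item Neither the term $T\mu$ nor the logarithmic exponent $1/2$ can be improved, even with complete data (Proposition \ref{prop:opt}).
\end{itemize}

The missing information comes from the boundary conditions. If two solutions satisfy $\phi_1(T)=\phi_2(T)$, a short computation gives
\[
0=\partial_t^2(\phi_1-\phi_2)=-12M\lambda|\nabla\phi_1|^2\bigl(m(\sigma_1)-m(\sigma_2)\bigr)\qquad\text{on }\partial\Omega\times\{T\},
\]
where $M$ is the mobility. By Hopf's lemma, the two nutrients agree on $\partial\Omega$ at time $T$. We show that the higher compatibility conditions form a block triangular system for all the time derivatives of the boundary trace of the nutrient. Its diagonal entries can be computed in closed form, and they give the non-resonance condition. Analyticity in time and unique continuation then complete the argument. A related effect was found by Burq and Moyano \cite{BM}, who control a Dirichlet and a Neumann heat equation with one control function. Their equations are uncoupled and their method is different.

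The remaining tools are known, and we credit them where they are used. In particular, the Dirichlet quotient estimate for complete data is classical \cite{AN,BT,Gh}. Analyticity has been used for observation from measurable sets in \cite{AEWZ,EMZ}.

Section \ref{sec2} collects the properties of the forward problem. Section \ref{sec3} contains the uniqueness, stability and optimality results. Section \ref{sec4} lists what remains open.

\section{Well-posedness and analyticity of the solutions}\label{sec2}

Let $\Omega$ be bounded and connected, with $C^2$ boundary and outward normal $\boldsymbol n$. We set
\[
\HH=L^2(\Omega)^3,\qquad\VV=H_0^1(\Omega)\times H^1(\Omega)\times H^1(\Omega),
\]
and write $\norm\cdot$ for the $L^2(\Omega)$ norm of scalar or vector functions. We assume throughout:
\begin{enumerate}[label=\bf A\arabic*.]
\item $\lambda,\eta,D,\gamma_h,\gamma_c,\gamma_p,S_h,S_c,\alpha_h,\alpha_c>0$.
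\item $F(s)=Ms^2(1-s)^2$ and $\hh(s)=Ms^2(3-2s)$, with $M>0$.
\item $m(s)=m_0+m_1\arctan((s-\sigma_l)/\sigma_r)$, with $\sigma_r>0$ and $m_1\ne0$.
\end{enumerate}
We abbreviate $S_{ch}=S_c-S_h$, and similarly $\gamma_{ch}$ and $\alpha_{ch}$. Given positive constants $\sigma_{\max}$ and $p_{\max}$, the admissible data are
\[
\Iad=\{u_0\in\VV:\ 0\le\phi_0\le1,\ 0\le\sigma_0\le\sigma_{\max},\ 0\le p_0\le p_{\max}\}.
\]
Constants $C$ may depend on these parameters, on $\Omega$ and $T$, and on the sets fixed in each statement. They are uniform over $\Iad$.

By \cite[Theorem 3.2]{CGLMRR}, see also \cite[Theorem 2.1]{BCFLR}, each $u_0\in\Iad$ generates a unique global strong solution of \eqref{eq:phi}--\eqref{eq:ic}. It is bounded, satisfies $0\le\phi\le1$ and $\sigma,p\ge0$, and depends continuously on $u_0$ from $\HH$ to $C([0,T];\HH)$. By comparison, $\sigma\le\max\{\sigma_{\max},S_h/\gamma_h,S_c/\gamma_c\}$.

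Let $(\phi_i,\sigma_i,p_i)$ be the solutions with data $u_0^i\in\Iad$, $i=1,2$. Their difference $\psi=(Y,Z,P)$ solves
\begin{equation}\label{eq:lin}
\begin{aligned}
\partial_tY-\lambda\Delta Y&=aY+bZ,&Y|_{\partial\Omega}&=0,\\
\partial_tZ-\eta\Delta Z&=cY+gZ,&\dn Z|_{\partial\Omega}&=0,\\
\partial_tP-D\Delta P&=\alpha_{ch}Y-\gamma_pP,\qquad&\dn P|_{\partial\Omega}&=0.
\end{aligned}
\end{equation}
If $f$ denotes the right-hand side of \eqref{eq:phi}, the coefficients are
\begin{gather*}
a=\int_0^1\partial_\phi f(s\phi_1+(1-s)\phi_2,\sigma_2)\,ds,\qquad c=S_{ch}-\gamma_{ch}\sigma_2,\qquad g=-\gamma_h-\gamma_{ch}\phi_1,\\
b=6M\bar m\,\phi_1(1-\phi_1),\qquad\bar m=\int_0^1m'(s\sigma_1+(1-s)\sigma_2)\,ds.
\end{gather*}
Note that $|\bar m|\ge1/C$, and that $\dn\bar m=0$ on $\partial\Omega$.

We allow $\psi$ to be any solution of \eqref{eq:lin} with $\psi(0)\in\VV$. For $u_0^1=u_0^2$ this includes the linearised problem. We write \eqref{eq:lin} as $\partial_t\psi+\Ac\psi=V\psi$. Here $\Ac$ is the non-negative self-adjoint operator $-\operatorname{diag}(\lambda,\eta,D)\Delta$ with the above boundary conditions, and $|V|\le K$ with $K$ independent of $T$. Everything in this section also applies to the closed subsystem for $(Y,Z)$.

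The Dirichlet quotient of $\psi$ is $\mu(t)=\norm{\Ac^{1/2}\psi(t)}^2/\norm{\psi(t)}^2$. The next estimate is of a classical type \cite{AN,BT,Gh}; see \cite{KX} for recent work on the quadratic term in $T$.

\begin{proposition}\label{prop:quot}
If $\psi(0)\ne0$, then $\psi(t)\ne0$ for all $t$, and
\[
\mu'\le K^2/2,\qquad\bigl|(\log\norm\psi)'+\mu\bigr|\le K.
\]
In particular, with $K_T=KT+K^2T^2/4$,
\begin{equation}\label{eq:full}
e^{T\mu(T)-K_T}\norm{\psi(T)}\le\norm{\psi(0)}\le e^{T\mu(0)+K_T}\norm{\psi(T)}.
\end{equation}
\end{proposition}

\begin{proof}
As long as $\psi\ne0$, set $v=\psi/\norm\psi$. Then $(\log\norm\psi)'=-\mu+(Vv,v)$, and
\[
\mu'=-2\norm{(\Ac-\mu)v}^2+2(Vv,(\Ac-\mu)v)\le K^2/2.
\]
Thus $\log\norm\psi$ stays bounded below on bounded intervals, so $\psi$ never vanishes. Integrating and using $\mu(T)-K^2(T-t)/2\le\mu(t)\le\mu(0)+K^2t/2$ gives \eqref{eq:full}.
\end{proof}

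\begin{lemma}\label{lem:time}
There is $\tau_0\in(0,\min\{1/2,T/8\}]$ such that $\phi_i$, $\sigma_i$ and $\psi$ extend holomorphically to a neighbourhood of the disc $|t-T|\le2\tau_0$, with values in $W^{2,q}(\Omega)$ for every finite $q$. On this disc, $\phi_i$ and $\sigma_i$ are uniformly bounded in $W^{2,q}(\Omega)$, and $|\operatorname{Im}\sigma_i|\le\sigma_r/2$. Moreover,
\begin{equation}\label{eq:disc}
\norm{\psi(t)}\le C\norm{\psi(T-2\tau)}\qquad\text{for complex $t$ with }|t-T|\le\tau\le\tau_0.
\end{equation}
\end{lemma}

\begin{proof}
This is the usual semigroup argument; compare \cite[Chapter 3]{He}. Fix $q>N$. The realisation $\Ac_q$ of $\Ac$ in $L^q$ generates an analytic semigroup of angle $\pi/2$, and $X=\operatorname{dom}(1+\Ac_q)^{1/2}$ embeds in $L^\infty$. The reaction terms are uniformly bounded. Hence the solutions are uniformly bounded in $\operatorname{dom}(1+\Ac_q)^{3/4}$ for $T/2\le t\le T$.

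Put $t_1=T-4\tau_0$. The reaction terms are holomorphic for $|\operatorname{Im}\sigma|<\sigma_r$. For small $\tau_0$, Duhamel's map is therefore a contraction on the holomorphic $X$-valued functions that stay close to the value at $t_1$ in the sector
\[
|\arg(t-t_1)|<\pi/4,\qquad|t-t_1|<7\tau_0.
\]
This sector contains the disc. Cauchy's estimate bounds the time derivative in $L^\infty$, and elliptic regularity gives the $W^{2,q}$ bounds.

Now $V$ is bounded and holomorphic in the sector, so the same iteration extends $\psi$ with values in $\HH$. The identity $\Ac\psi=V\psi-\partial_t\psi$ gives holomorphy first in $H^2\subset L^\infty$ and then in $W^{2,q}$. Finally, \eqref{eq:disc} is the energy estimate along the segment from $T-2\tau$ to $t$, whose angle with the positive axis is at most $\pi/6$.
\end{proof}

For analyticity in space we use the classical theorem on elliptic systems in its quantitative form; see \cite{MN,Fr} and \cite[Chapter 6]{Mo}. Let $\mathcal O$ be a domain, and let $\Sigma$ be an open analytic part of $\partial\mathcal O$, possibly empty. Let $U$ solve $L_iU_i=G_i(X,U)$ in $\mathcal O$, where the $L_i$ are real second-order elliptic operators with constant coefficients. Suppose that each $U_i$ has zero trace or zero normal derivative on $\Sigma$. Suppose also that $|U|\le B$, and that $G$ is holomorphic and bounded by $B$ in the complex $B^{-1}$-neighbourhood of the graph of $U$. Then, on each compact subset of $\mathcal O\cup\Sigma$,
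\begin{equation}\label{eq:morrey}
|\partial^\alpha U|\le C^{|\alpha|+1}\alpha!,
\end{equation}
where $C$ depends only on $B$, the operators and the sets. If $G$ is linear in $U$, with coefficients obeying such holomorphic bounds, no bound on $U$ is needed, and \eqref{eq:morrey} holds with the extra factor $\norm U_{L^2(\mathcal O)}$.

\begin{lemma}\label{lem:space}
Let $\Gamma_a$ be the possibly empty set of points near which $\partial\Omega$ is analytic, and let $\mathcal C\subset\Omega\cup\Gamma_a$ be compact.
\begin{enumerate}[(i)]
\item Each $v\in\{\phi_1,\phi_2,\sigma_1,\sigma_2,a,b,c,g\}$ satisfies $|\partial_x^\alpha\partial_t^iv|\le C^{|\alpha|+i+1}\alpha!\,i!$ for $x\in\mathcal C$ and $|t-T|\le\tau_0$.
\item If $\norm{\psi(T)}=1$ and $n\ge\max\{\sqrt{\mu(0)},1/\tau_0\}$, then
\[
\bigl|\partial_x^\alpha\partial_s^i[\psi(x,T+s/n)]\bigr|\le e^{Cn}C^{|\alpha|+i}\alpha!\,i!\qquad\text{for }x\in\mathcal C,\ |s|\le1/2.
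\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $t=t_1+\mathrm it_2$. Holomorphic functions of $t$ are annihilated by $\partial_{t_1}^2+\partial_{t_2}^2$. Adding this operator to the equations for $(\phi_i,\sigma_i)$ turns them into a semilinear elliptic system in $(x,t_1,t_2)$. We apply \eqref{eq:morrey} to the real and imaginary parts. The bounds for the coefficients follow from their formulas.

For (ii) we absorb the large parameter in an extra variable, as is done for eigenfunctions in \cite{Lin}. For complex $w=w_1+\mathrm iw_2$ and $s=s_1+\mathrm is_2$ in the unit disc, set $\Psi=e^{nw}\psi(x,T+s/n)$. Then
\[
\operatorname{diag}(\lambda,\eta,D)\Delta_x\Psi+(\Delta_w+\Delta_s-\partial_{w_1}\partial_{s_1})\Psi+V(x,T+s/n)\Psi=0.
\]
This system is elliptic. Its principal part does not depend on $n$, and by (i) its coefficients obey analytic bounds that are uniform in $n$. By \eqref{eq:disc} and Proposition \ref{prop:quot},
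\[
\norm\Psi_{L^2}\le Ce^n\norm{\psi(T-2/n)}\le Ce^{3n}.
\]
The linear form of \eqref{eq:morrey}, evaluated at $w=0$, proves (ii).
\end{proof}

\begin{lemma}\label{lem:obs}
Let $\omega'\subset\Omega$ be open and non-empty, and let $0<\tau\le\min\{1,T\}$. Every strong solution of $\partial_t\psi+\Ac\psi=V\psi$ on $(T-\tau,T)$, for any measurable matrix $V$ with $|V|\le K$, satisfies
\[
\norm{\psi(T)}\le e^{C/\tau}\norm\psi_{L^2(\omega'\times(T-\tau,T))}.
\]
\end{lemma}

\begin{proof}
Shift the interval to $(0,\tau)$ and put $\ell(t)=1/(t(\tau-t))$. We use the Carleman estimate of Fursikov and Imanuvilov \cite[Lemma 1.2]{FI}; see \cite{FG,FGGP} for its dependence on $\tau$. It provides a positive $w\in C^2(\overline\Omega)$ and a constant $C_0$ such that
\[
\iint(s\ell)^3e^{-2s\ell w}|v|^2\le C_0\iint e^{-2s\ell w}|\partial_tv-d_0\Delta v|^2+C_0\iint_{\omega'\times(0,\tau)}(s\ell)^3e^{-2s\ell w}|v|^2.
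\]
This holds for $s\ge C_0\tau$, for $d_0\in\{\lambda,\eta,D\}$, and for $v$ with homogeneous Dirichlet or Neumann conditions. Sum over the components of $\psi$ and take $s=C_1\tau$. For large $C_1$ the term $V\psi$ is absorbed, because $s\ell\ge4C_1$. The weight $(s\ell)^3e^{-2s\ell w}$ is bounded above, and it is at least $e^{-C/\tau}$ on $(\tau/4,3\tau/4)$. The energy estimate $\norm{\psi(\tau)}\le e^K\norm{\psi(t)}$ finishes the proof.
\end{proof}

\section{Analysis of the inverse problem}\label{sec3}

Fix a measurable set $\omega\subset\Omega$ of positive measure. We treat two problems together.
\begin{description}
\item[(T)] Only the tumour is measured. We discard the equation for $p$, and set $\psi=(Y,Z)$ and $\Mc\psi=Y$.
\item[(TP)] The tumour and the PSA are measured, and $\alpha_{ch}\ne0$. We set $\psi=(Y,Z,P)$ and $\Mc\psi=(Y,P)$.
\end{description}
In case (T), all statements about $P$ are to be omitted.

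Let $\kappa$ be the sum of the principal curvatures of $\partial\Omega$, with the sign that makes it positive for a ball. Define
\begin{equation}\label{eq:theta}
\nu=-\dn\phi_1(T),\qquad
\theta_j=\frac{\sum_{k=1}^{j+1}k(k-1)(\lambda/\eta)^k}{\sum_{k=1}^{j+1}k(2k-1)(\lambda/\eta)^k},\quad j\ge0.
\end{equation}
The $\theta_j$ are weighted means of the increasing numbers $(k-1)/(2k-1)$. They increase from $\theta_0=0$ to $\theta_\infty=\min\{1/2,\,2\lambda/(\eta+3\lambda)\}$. For $x\in\partial\Omega$ put
\[
\delta(x)=\inf_{j\ge0}|\nu(x)-\theta_j\kappa(x)|\quad\text{in case (T)},\qquad\delta(x)=\nu(x)\quad\text{in case (TP)}.
\]
We call $x$ a \emph{good point} for $u_0^1$ if $\delta(x)>0$. In case (T), this is the non-resonance condition of the introduction. It involves only $\phi_1(T)$, and nothing will be required of $u_0^2$.

\begin{proposition}\label{prop:good}
Let $\phi_0^1\not\equiv0$. In case (TP), every boundary point is good. In case (T):
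\begin{enumerate}[(i)]
\item every point where $\nu>\theta_\infty\kappa$ is good, and in particular so is every point where $\kappa\le0$;
\item if there is no good point, then $\kappa>0$ on $\partial\Omega$, and $\nu/\kappa$ is locally constant with values in $\{\theta_1,\theta_2,\dots\}\cup\{\theta_\infty\}$;
\item a given $x_0\in\partial\Omega$ is good for $(s\phi_0^1,\sigma_0^1,p_0^1)$ for all but countably many $s\in(0,1]$.
\end{enumerate}
In both cases, the data for which $x_0$ is good form an open dense subset of $\Iad$ in the topology of $\HH$.
\end{proposition}

\begin{proof}
Since $f(0,\sigma)=0$, the function $\phi_1$ dominates $e^{-Ct}$ times the solution of the Dirichlet heat equation with datum $\phi_0^1$. Hopf's lemma gives $\nu>0$. This proves the claim for (TP), and also (i). In (ii), $\nu/\kappa$ is continuous and has countable range, so it is locally constant.

For (iii), apply the analytic implicit function theorem to Duhamel's formula in $L^\infty(Q_T)$. Its linearisation is a Volterra equation and hence is invertible. By parabolic smoothing, $\nu(x_0)$ is then an analytic function of $s\in[0,1]$. It vanishes at $s=0$ and is positive for $s>0$, so it takes each value finitely often.

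Density follows, since the data with $\phi_0\not\equiv0$ are dense. Finally, $\phi_1(T)$ is bounded in $W^{2,q}$ and depends continuously on $u_0^1$ in $L^2$. Hence it depends continuously on $u_0^1$ in $C^1(\overline\Omega)$, which gives openness.
\end{proof}

We next solve the algebraic system that the compatibility conditions will produce. Fix an integer $j\ge0$ and complex numbers $\kappa,\nu,\beta$. With $k=j+1-i$, consider
\begin{subequations}\label{eq:S}
\begin{alignat}{2}
z_{i+1}&=\eta z_i,&&0\le i<j,\label{Sa}\\
z'_{i+1}&=\eta(z'_i-\kappa z_i),&&0\le i<j,\label{Sb}\\
y_{i+1}&=\lambda y_i+(2k-1)\beta z_i,&&0\le i\le j,\label{Sc}\\
y'_{i+1}&=\lambda(y'_i-\kappa y_i)+2k\beta z'_i+k(2k-1)\beta(\kappa-2\nu)z_i,\qquad&&0\le i\le j+1,\label{Sd}\\
\pi_{i+1}&=D\pi_i+\alpha_{ch}y_i,&&0\le i\le j+1,\label{Se}\\
\pi'_{i+1}&=D(\pi'_i-\kappa\pi_i)+\alpha_{ch}y'_i,&&0\le i\le j+2.\label{Sf}
\end{alignat}
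\end{subequations}
For $i=j+1$, the last two terms of \eqref{Sd} are absent. Put
\[
d=\max\{\lambda,\eta\},\qquad d_*=\max\{d,D\},\qquad\xi=d/\eta\ge1.
\]

\begin{lemma}\label{lem:alg}
\begin{enumerate}[(i)]
\item If \eqref{eq:S} holds and $z'_j=y_0=y'_0=\pi_0=\pi'_0=0$, then all unknowns are multiples of $z_0$. Moreover,
\begin{equation}\label{eq:det}
y'_{j+2}=-2\beta(\nu-\theta_j\kappa)W_jz_0,\qquad\pi_{j+2}=\alpha_{ch}\beta W_j^*z_0,
\end{equation}
where $W_j\ge\lambda d^j$ and $W_j^*\ge d_*^j$.
\item Let $|\kappa|,|\nu|,|\beta|,|\beta|^{-1}\le B$, and in case (T) let $|\nu-\theta_j\kappa|\ge1/B$. Suppose that
\[
z'_j=y'_{j+2}=\pi_{j+2}=0,\qquad|y_0|,|y'_0|,|\pi_0|,|\pi'_0|\le E.
\]
Suppose that \eqref{Sa}--\eqref{Sd} hold up to errors of size $Ed^i$, and \eqref{Se}--\eqref{Sf} up to errors of size $Ed_*^i$. Then each of the numbers
\begin{equation}\label{eq:normalised}
d^{-i}|z_i|,\quad d^{-i}|z'_i|,\quad d^{-i}|y_i|,\quad d^{-i}|y'_i|,\quad d_*^{-i}|\pi_i|,\quad d_*^{-i}|\pi'_i|
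\end{equation}
is at most $C(j+1)^C\xi^jE$, with $C$ depending on $B$ but not on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Equations \eqref{Sa}--\eqref{Sc} give
\[
z_i=\eta^iz_0,\qquad z'_i=(k-1)\kappa\eta^iz_0,\qquad y_i=\beta z_0\sum_{l<i}(2(j-l)+1)\lambda^{i-1-l}\eta^l.
\]
Set $W_j=\sum_{k=1}^{j+1}k(2k-1)\lambda^k\eta^{j+1-k}$. Its first and last terms show that $W_j\ge\lambda d^j$. Exchanging the order of summation gives $\sum_{i=0}^{j+1}\lambda^{j+2-i}y_i=\beta W_jz_0$. Hence \eqref{Sd} yields
\begin{align*}
y'_{j+2}&=-\kappa\beta W_jz_0+\beta z_0\sum_{k=1}^{j+1}\bigl[2k(k-1)\kappa+k(2k-1)(\kappa-2\nu)\bigr]\lambda^k\eta^{j+1-k}\\
&=\beta W_jz_0\,(-\kappa+2\theta_j\kappa+\kappa-2\nu).
\end{align*}
Similarly, \eqref{Se} gives the second identity in \eqref{eq:det}, with
\[
W_j^*=\sum_{0\le l<i\le j+1}(2(j-l)+1)D^{j+1-i}\lambda^{i-1-l}\eta^l.
\]
All the terms are positive, and the monomials $D^j$, $\lambda^j$ and $\eta^j$ occur. Thus $W_j^*\ge d_*^j$.

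(ii) Subtract the solution in (i) with the same $z_0$. For the remainder, solve \eqref{Sa} forwards from $0$, then \eqref{Sb} backwards from $z'_j=0$, and then the other equations forwards. In the normalisation \eqref{eq:normalised}, each forward recursion has multiplier at most $1$, so it costs a power of $j+1$. The backward recursion has multiplier $\xi$, so it costs at most $C(j+1)\xi^j$. Thus the remainder is bounded by $C(j+1)^C\xi^jE$.

We now use \eqref{eq:det}, with $y'_{j+2}=0$ in case (T) and $\pi_{j+2}=0$ in case (TP). This gives a bound of the same form for $|z_0|$. The subtracted solution is bounded by $C(j+1)^C|z_0|$, and the claim follows.
\end{proof}

In a $C^2$ domain, solutions need not have Taylor expansions at the boundary. Two-term expansions will suffice. Fix $x_0\in\partial\Omega$, and put $\varrho=|x-x_0|$ and $\kappa=\kappa(x_0)$. The function $r=\operatorname{dist}(x,\partial\Omega)$ is $C^2$ in $\overline\Omega$ near the boundary, and $\Delta r(x_0)=-\kappa$. We write $v\sim_l(v^0,v^1)$ if, as $x\to x_0$ in $\Omega$,
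\[
v=\frac{r^l}{l!}\bigl(v^0+\zeta(\varrho)\cdot(x-x_0)\bigr)+v^1\frac{r^{l+1}}{(l+1)!}+o(\varrho^{l+1}).
\]
Here $\zeta$ is some $C^2$ function of $\varrho>0$, with values tangent to $\partial\Omega$ at $x_0$, such that $\varrho|\zeta'|+\varrho^2|\zeta''|\to0$. In particular $\zeta=o(|\log\varrho|)$, so these expansions can be added and multiplied. Restricting to the normal line shows that $v^0$ and $v^1$ are unique. The next proof uses the compactness method familiar from \cite{Ca}.

\begin{lemma}\label{lem:exp}
Let $v\in W^{2,q}(\Omega)$ for all finite $q$, and let $l\ge0$. In (i) and (ii), assume that $v=\dn v=0$ on $\partial\Omega$ near $x_0$.
\begin{enumerate}[(i)]
\item If $\Delta v=O(\varrho^l)$, then $v=O(\varrho^{l+2})$. The same holds with $o$ in place of $O$.
\item If $\Delta v\sim_l(w^0,w^1)$, then $v\sim_{l+2}(w^0,w^1+\kappa w^0)$.
\item If $\dn v(x_0)=0$, then $v\sim_0(v(x_0),0)$.
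\item If $v=0$ on $\partial\Omega$ and $\Delta v=o(1)$, then $v\sim_1(v^0,\kappa v^0)$, where $v^0=-\dn v(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_0=0$.

(i) Fix a ball $B'\subset B_{1/2}$. Every function $w$ on $B_1$ that vanishes on $B'$ satisfies
\[
\sup_{B_{1/2}}|w|\le2^{-l-3}\sup_{B_1}|w|+C_l\sup_{B_1}|\Delta w|.
\]
Otherwise a normalised sequence would converge to a non-zero harmonic function that vanishes on $B'$. The zero extension of $v$ is in $W^{2,q}$ near $0$. For small $s$ it vanishes on $sB'$, where $B'$ is the ball of radius $1/8$ centred at $\boldsymbol n(0)/4$. Hence $G(s)=s^{-l-2}\sup_{B_s}|v|$ satisfies
\[
G(s/2)\le G(s)/2+Cs^{-l}\sup_{B_s}|\Delta v|.
\]
Both claims follow by iteration.

(ii) We have $|\nabla r|=1$, $\Delta r=-\kappa+o(1)$, and $\nabla r\cdot\zeta=O(\varrho|\zeta|)=o(1)$. Therefore
\begin{multline*}
\Delta\Bigl[\frac{r^{l+2}}{(l+2)!}(w^0+\zeta\cdot x)+(w^1+\kappa w^0)\frac{r^{l+3}}{(l+3)!}\Bigr]\\
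=\frac{r^l}{l!}(w^0+\zeta\cdot x)+w^1\frac{r^{l+1}}{(l+1)!}+o(\varrho^{l+1}).
\end{multline*}
Subtract the function in brackets from $v$ and apply (i).

(iii) This holds because $v\in C^1(\overline\Omega)$.

(iv) Let $w=v-v^0(r+\kappa r^2/2)$. Then $w$ vanishes on the boundary, $\Delta w=o(1)$, and $w=O(\varrho^{3/2})$. For small $s$, choose $\ell_s=r(c_s+\zeta_s\cdot x)$, with $c_s\in\R$ and $\zeta_s$ tangent at $0$, to minimise
\[
G(s)=s^{-2}\sup_{\Omega\cap B_s}|w-\ell_s|.
\]
Then $|c_s|+s|\zeta_s|=O(s^{1/2})$, and so $\sup_{\Omega\cap B_s}|\Delta(w-\ell_s)|=o(1)$.

Consider a harmonic function on the unit half-ball $\{x_N>0\}$, bounded by $1$ and vanishing on the flat part. By odd reflection it equals $x_N(c+\zeta\cdot x)+O(|x|^3)$, with $\zeta$ tangential and a universal constant. Fix $\vartheta\in(0,1/2)$ so that this error is at most $\vartheta^2/4$ on $B_\vartheta$. The rescaled domains $s^{-1}\Omega$ converge to a half-space, and the boundary Lipschitz estimate is uniform in $s$. Arguing by compactness as in (i), we obtain for small $s$
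\[
G(\vartheta s)\le G(s)/2+C\sup_{\Omega\cap B_s}|\Delta(w-\ell_s)|.
\]
Thus $G(s)\to0$ along $s=\vartheta^k$. Comparing consecutive minimisers gives $c_{\vartheta s}-c_s=o(s)$ and $\zeta_{\vartheta s}-\zeta_s\to0$. Since $c_s\to0$, it follows that $c_s=o(s)$. Interpolating the vectors $\zeta_{\vartheta^k}$ smoothly in $\log\varrho$ yields the required function $\zeta$.
\end{proof}

We can now prove uniqueness.

\begin{theorem}\label{thm:uniq}
Let $u_0^1,u_0^2\in\Iad$, and suppose that $u_0^1$ has a good point. If a solution of \eqref{eq:lin} with $\psi(0)\in\VV$ satisfies $\Mc\psi(T)=0$ on $\omega$, then $\psi\equiv0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:space}, $\psi(T)$ is analytic in $\Omega$. Hence $\Mc\psi(T)=0$ on all of $\Omega$. In this proof, the subscript $i$ on $Y,Z,P,a,b,c,g$ denotes the $i$-th time derivative at $T$. By Lemma \ref{lem:time}, these functions lie in $W^{2,q}(\Omega)$ for all finite $q$. The functions $Y_i,Z_i,P_i$ satisfy the boundary conditions, and
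\begin{equation}\label{eq:der}
\begin{aligned}
\eta\Delta Z_i&=Z_{i+1}-\sum_{l\le i}\tbinom il(c_lY_{i-l}+g_lZ_{i-l}),\\
\lambda\Delta Y_i&=Y_{i+1}-\sum_{l\le i}\tbinom il(a_lY_{i-l}+b_lZ_{i-l}),\\
D\Delta P_i&=P_{i+1}+\gamma_pP_i-\alpha_{ch}Y_i.
\end{aligned}
\end{equation}
Each $b_l$ vanishes on $\partial\Omega$, so $b_l=O(r)$.

The good points form a non-empty relatively open set $\Gamma\subset\partial\Omega$. We prove by induction on $j$ that
\begin{equation}\label{eq:Hj}
Z_i\ (i<j),\quad Y_i\ (i\le j),\quad P_i\ (i\le j+1)\quad\text{have zero Cauchy data on }\Gamma.
\end{equation}
For $j=0$ this holds because $Y_0=P_0=0$, and hence $P_1=0$. Assume \eqref{eq:Hj}, fix $x_0\in\Gamma$, and write $k=j+1-i$.

\smallskip\emph{Step 1: orders of vanishing.} We claim that
\begin{equation}\label{eq:orders}
Z_i=O(\varrho^{2k-2})\ \ (i\le j),\qquad Y_i=O(\varrho^{2k+1})\ \ (i\le j+1),\qquad P_i=O(\varrho^{2k+2})\ \ (i\le j+2).
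\end{equation}
This is clear for $Z_j$, $Y_{j+1}$ and $P_{j+2}$. Suppose that \eqref{eq:orders} holds with each exponent replaced by its minimum with an integer $l$. This is true for $l=0$. By \eqref{eq:der} and Lemma \ref{lem:exp}(i), it then holds with $l+2$ in place of $l$. Finitely many iterations prove the claim. Consequently,
\begin{equation}\label{eq:red}
\begin{alignedat}{2}
\eta\Delta Z_i&=Z_{i+1}+O(\varrho^{2k-2}),&&i<j,\\
\lambda\Delta Y_i&=Y_{i+1}-b_0Z_i+O(\varrho^{2k+1}),&&i\le j,\\
D\Delta P_i&=P_{i+1}-\alpha_{ch}Y_i+O(\varrho^{2k+2}),\qquad&&i\le j+1.
\end{alignedat}
\end{equation}

\emph{Step 2: expansions.} By Lemma \ref{lem:exp}(iii), $Z_j\sim_0(Z_j(x_0),0)$. Descending in $i$ with \eqref{eq:red} and Lemma \ref{lem:exp}(ii), we get $Z_i\sim_{2k-2}(z_i,z'_i)$. The coefficients satisfy \eqref{Sa}, \eqref{Sb} and $z'_j=0$.

The function $\Delta\phi_1(T)$ is continuous and vanishes on $\partial\Omega$. Thus $\phi_1(T)\sim_1(\nu,\kappa\nu)$ by Lemma \ref{lem:exp}(iv). Since also $\dn\bar m=0$,
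\begin{equation}\label{eq:b}
b_0\sim_1\bigl(\beta,\beta(\kappa-2\nu)\bigr),\qquad\beta=6M\bar m(x_0,T)\nu\ne0.
\end{equation}
Multiplying the expansions gives
\[
b_0Z_i\sim_{2k-1}\bigl((2k-1)\beta z_i,\ 2k\beta z'_i+k(2k-1)\beta(\kappa-2\nu)z_i\bigr).
\]
By \eqref{eq:der}, $\Delta Y_{j+1}$ is also continuous and vanishes on $\partial\Omega$. Hence $Y_{j+1}\sim_1(y_{j+1},\kappa y_{j+1})$, with $y_{j+1}=-\dn Y_{j+1}(x_0)$. Descending again, we get $Y_i\sim_{2k+1}(y_i,y'_i)$, and \eqref{Sc}, \eqref{Sd} hold with $y'_{j+2}=0$. Since $Y_0=0$, we have $y_0=y'_0=0$.

In case (TP), start from $P_{j+2}\sim_0(P_{j+2}(x_0),0)$ and note that $Y_i\sim_{2k}(0,y_i)$. We obtain $P_i\sim_{2k+2}(\varpi_i,\pi_i)$, where
\[
\varpi_{i+1}=D\varpi_i,\qquad\pi_{i+1}=D(\pi_i-\kappa\varpi_i)+\alpha_{ch}y_i,\qquad\pi_{j+2}=0.
\]
Since $P_0=0$, we have $\varpi_0=\pi_0=0$. Thus all the $\varpi_i$ vanish. In particular $P_{j+2}(x_0)=0$, and \eqref{Se} holds.

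\smallskip\emph{Step 3: conclusion.} The identities \eqref{eq:det} do not involve \eqref{Sf}, so they apply. As $x_0$ is good, they give $z_0=0$ in both cases. Hence $Z_j(x_0)=0$ and $\dn Y_{j+1}(x_0)=0$. Since $x_0\in\Gamma$ was arbitrary, the induction is complete.

By analyticity in time, $\psi$ has zero Cauchy data on $\Gamma\times(T-\tau_0,T)$. Push a small part of $\Gamma$ outwards to obtain a larger $C^2$ domain $\widetilde\Omega$, and extend $\psi$ and $V$ by zero. The extension solves the same boundary value problem in $\widetilde\Omega$, and it vanishes on an open subset. Lemma \ref{lem:obs} gives $\psi(T)=0$. Proposition \ref{prop:quot} then gives $\psi\equiv0$.
\end{proof}

From now on, $\psi$ is the difference of the two solutions, $\psi(0)\ne0$, and $\mu=\mu(0)$. If both data lie in a finite-dimensional subspace $\Lambda\subset\VV$, then
\[
\mu\le\mu_\Lambda:=\max\{\norm{\Ac^{1/2}h}^2:\ h\in\Lambda,\ \norm h=1\}.
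\]
The next theorem therefore gives Lipschitz stability on compact subsets of $\Lambda\cap\Iad$ consisting of data with a good point.

\begin{theorem}\label{thm:lip}
Let $\mathcal K\subset\Iad$ be compact in $\HH$, and suppose that each element of $\mathcal K$ has a good point. For every $\bar\mu>0$ there is a constant $C_s$ such that
\[
\norm{\psi(0)}\le C_s\norm{\Mc\psi(T)}_{L^2(\omega)}
\]
whenever $u_0^1\in\mathcal K$, $u_0^2\in\Iad$ and $\mu\le\bar\mu$.
\end{theorem}

\begin{proof}
In case (T) we may assume that $p_0^2=p_0^1$. Suppose that the estimate fails along a sequence of pairs, and let $\psi_k$ be their differences, normalised so that $\norm{\psi_k(0)}=1$. Then $\Mc\psi_k(T)\to0$ in $L^2(\omega)$, and $\psi_k(0)$ is bounded in $\VV$. Along a subsequence, $\psi_k(0)$ converges in $\HH$ to some $h\in\VV$ with $\norm h=1$.

The unnormalised differences are bounded in $\VV$ too. So we may assume that the pairs converge in $\HH$ to some $u_0^1\in\mathcal K$ and $u_0^2\in\Iad$, which may coincide. The corresponding matrices $V_k$ are uniformly bounded and converge in $L^2(Q_T)$ to the matrix $V$ of the limiting pair. By the energy estimate, $\psi_k$ converges in $C([0,T];\HH)$ to the solution of \eqref{eq:lin} with datum $h$. This solution contradicts Theorem \ref{thm:uniq}.
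\end{proof}

Our main result quantifies the constant. Recall that $\xi=\max\{1,\lambda/\eta\}$, so that $\log\xi=0$ when $\eta\ge\lambda$.

\begin{theorem}\label{thm:sharp}
Let $\partial\Omega$ be analytic near a point $x_0$, and let $\delta_0>0$. There is a constant $C$ such that, for all $u_0^1,u_0^2\in\Iad$ with $\delta(x_0)\ge\delta_0$,
\begin{equation}\label{eq:sharp}
\norm{\psi(0)}\le\exp\bigl\{T\mu+C(1+\sqrt\mu)\log(2+\mu)+C\mu\log\xi\bigr\}\,\norm{\Mc\psi(T)}_{L^2(\omega)}.
\end{equation}
The constant depends only on the parameters and on $\Omega,\omega,T,x_0,\delta_0$.
\end{theorem}

\begin{proof}
Multiply $\psi$ by a constant so that $\norm{\psi(T)}=1$. Put
\[
\eps=\norm{\Mc\psi(T)}_{L^2(\omega)}\le1,\qquad n=\max\{\sqrt\mu,1/\tau_0\}\ge2.
\]
By \eqref{eq:full}, it suffices to prove that
\begin{equation}\label{eq:goal}
\log(1/\eps)\le Cn\log n+Cn^2\log\xi.
\end{equation}

\emph{Step 1: propagation to the boundary.} Near $x_0$ we use analytic coordinates $(x',r)$, where $x'\in\R^{N-1}$ parametrises the nearest boundary point and $x_0=(0,0)$. In these coordinates,
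\[
\Delta=\partial_r^2-\kappa(x')\partial_r+r\chi(x',r)\partial_r+\Delta'.
\]
Here $\Delta'$ is a second-order operator in $x'$, and all the coefficients are analytic in $(x',r)$. Lemma \ref{lem:space} provides a small $R>0$, independent of the solutions, with the following properties in complex polydiscs.
\begin{itemize}
\item The coefficients of $\Delta$ and of \eqref{eq:lin} are holomorphic and bounded for $|x'|,|r|,|t-T|\le4R$.
\item For $|x'|\le4R$, the functions $\nu(x')$ and $\beta(x')=6M\bar m(x',0,T)\nu(x')$ are holomorphic and, together with $\kappa(x')$, satisfy the hypotheses of Lemma \ref{lem:alg}(ii) with one $B$ for all $j$. Here we use $\delta(x_0)\ge\delta_0$ and $0\le\theta_j\le1/2$.
\item The function $\psi(x',r,T+s/n)$ is holomorphic and bounded by $e^{Cn}$ for $|x'|,|r|,|s|\le4R$.
\end{itemize}

We use propagation of smallness from measurable sets; see \cite{Ve} and \cite[Theorem 4]{AEWZ}. Combined with the three-circles theorem, it takes the following form. Let $v$ be holomorphic, with $|v|\le1$, on a domain $\mathcal U\subset\mathbb C^N$. If $\omega_1\subset\mathcal U\cap\R^N$ has positive measure and $\mathcal U'\Subset\mathcal U$, then $\sup_{\mathcal U'}|v|\le C\norm v_{L^2(\omega_1)}^\vartheta$. The constants $C$ and $\vartheta\in(0,1)$ depend only on the sets.

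Apply this along a fixed finite chain of balls from a density point of $\omega$ to $x_0$, using Lemma \ref{lem:space}(ii) on each ball. With a new $\vartheta\in(0,1)$, we obtain
\begin{equation}\label{eq:eps1}
|\Mc\psi(x',r,T)|\le\eps_1:=e^{Cn}\eps^\vartheta\qquad\text{for complex }|x'|,|r|\le3R.
\end{equation}

\emph{Step 2: the Taylor coefficients.} For a function $v$, write $v_{l,i}(x')=\partial_r^l\partial_t^iv(x',0,T)$, and give this coefficient the weight $l+2i$. For $j\ge0$, \emph{block $j$} consists of the following coefficients, where $k=j+1-i$ and both subscripts are non-negative:
\begin{gather*}
z_i=Z_{2k-2,i},\qquad z'_i=Z_{2k-1,i},\qquad y_i=Y_{2k+1,i},\qquad y'_i=Y_{2k+2,i},\\
\pi_i=P_{2k+3,i},\qquad\pi'_i=P_{2k+4,i}.
\end{gather*}
Their weights are $2j$, $2j+1$, $2j+3$, $2j+4$, $2j+5$ and $2j+6$, respectively. The boundary conditions give $z'_j=y'_{j+2}=\pi_{j+2}=0$.

The remaining coefficients are those of $Y$ of weight at most $2$ and those of $P$ of weight at most $4$. They form block $-1$. For $|x'|\le2R$, they are bounded by a number $M_{-1}=C\eps_1$. This follows from \eqref{eq:eps1}, Cauchy's estimates, the identity $Y_{0,1}=0$, and the equation for $P$ and its time derivative.

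Fix an integer $J\ge2$. For $0\le j\le J$, let $M_j$ be the supremum of the numbers \eqref{eq:normalised} of block $j$ over the complex polydisc
\[
|x'|\le R\Bigl(2-\frac{j+1}{J+1}\Bigr).
\]
By \eqref{eq:eps1}, the coefficients $y_0,y'_0,\pi_0,\pi'_0$ of block $j$ are bounded by $(CJ)^{2j+6}\eps_1$.

Apply $\partial_r^l\partial_t^i$ to \eqref{eq:lin} at $r=0$ and $t=T$, where $(l,i+1)$ is an index of block $j$ for the component concerned. As in \eqref{eq:b},
\[
b_{0,i}=0\ \text{ for all }i,\qquad b_{1,0}=\beta,\qquad b_{2,0}=\beta(\kappa-2\nu).
\]
Comparing weights, we see that the terms containing a coefficient of block $j$ are exactly those in \eqref{eq:S}. Every other term contains one coefficient from a block $j'<j$, differentiated at most twice in $x'$. This coefficient is multiplied by a Leibniz factor
\[
\tbinom l{l'}\tbinom i{i'}v_{l',i'},\qquad l'+2i'\le2(j-j')+2,
\]
where $v$ is a coefficient of the system or of $\Delta$.

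Since $|v_{l',i'}|\le C^{l'+i'+1}l'!\,i'!$ and $l,i\le CJ$, this factor is at most $(CJ)^{C(j-j')}$. So is the factor $d^{-i'}$ or $d_*^{-i'}$ that comes from the normalisation. The derivatives in $x'$ cost at most $CJ^2$, by Cauchy's estimate between the nested polydiscs. For each $j'$ there are at most $CJ$ such terms. Hence Lemma \ref{lem:alg}(ii) applies at each $x'$, with
\[
E=\sum_{j'=-1}^{j-1}(CJ)^{C(j-j')}M_{j'}.
\]
It gives $M_j\le\sum_{j'<j}L^{j-j'}M_{j'}$, where $L=(CJ)^C\xi^J\ge1$. By induction,
\begin{equation}\label{eq:Mj}
M_j\le(2L)^{j+1}M_{-1},\qquad0\le j\le J.
\end{equation}

\emph{Step 3: observability.} Expand $\psi(x',r,T+s/n)$ in powers of $r$ and $s$, for $|x'|,|r|,|s|\le R$. The coefficients of weight at most $2J+1$ lie in the blocks $-1,\dots,J$. By \eqref{eq:Mj}, they contribute at most $C(2L)^{J+1}\eps_1$. The other terms have $l+i>J$, and each is at most $e^{Cn}4^{-l-i}$ by Cauchy's estimate. Therefore
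\[
|\psi|\le e^{Cn}\bigl((2L)^{J+1}\eps^\vartheta+2^{-J}\bigr)\qquad\text{on }\omega'\times(T-R/n,T),
\]
where $\omega'=\{|x'|<R,\ 0<r<R\}\subset\Omega$. Lemma \ref{lem:obs}, with $\tau=R/n$, now gives
\[
1\le e^{C_1n}\bigl((2L)^{J+1}\eps^\vartheta+2^{-J}\bigr),
\]
with $C_1$ independent of $J$ and $n$. Choose $J=\lceil2C_1n\rceil+2$, so that $e^{C_1n}2^{-J}\le1/4$. Then
\[
\vartheta\log(1/\eps)\le Cn+(J+1)\log(2L),
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:log}
Assume the hypotheses of Theorem \ref{thm:sharp}, and put $\eps=\norm{\Mc\psi(T)}_{L^2(\omega)}$.
\begin{enumerate}[(i)]
\item If both data lie in a finite-dimensional subspace $\Lambda$, then $\norm{\psi(0)}\le C_s\eps$ with $\log C_s\le C(1+\mu_\Lambda)$. If $\eta\ge\lambda$, one can take
\[
\log C_s=T\mu_\Lambda+C(1+\sqrt{\mu_\Lambda})\log(2+\mu_\Lambda).
\]
\item If $\norm{\Ac^{1/2}\psi(0)}\le\bar C$ and $\eps\le1/2$, then $\norm{\psi(0)}\le C|\log\eps|^{-1/2}$, where $C$ also depends on $\bar C$. If $\eta\ge\lambda$, then
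\[
\norm{\psi(0)}\le(1+o(1))\,\bar C\sqrt{T/|\log\eps|}\qquad\text{as }\eps\to0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. For (ii), the exponent in \eqref{eq:sharp} is at most $T'\mu+C_{T'}$ for some $T'$. If $\eta\ge\lambda$, this holds for every $T'>T$. Put $X=\norm{\psi(0)}$, so that $\mu\le\bar C^2/X^2$. For every $T''>T'$,
\[
|\log\eps|\le\frac{T'\bar C^2}{X^2}+\log\frac1X+C_{T'}\le\frac{T''\bar C^2}{X^2}+C_{T',T''}.
\]
Both claims follow, since $X$ is bounded on $\Iad$.
\end{proof}

Finally, we show that these estimates cannot be improved, even if all the components are measured on all of $\Omega$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $\Ac$, and let $E_k$ be the span of the first $k$ eigenfunctions. Thus $\mu_{E_k}=\mu_k$.

Fix $u_0\in\Iad$ as follows. The component $\phi_0$ is a positive multiple of the first Dirichlet eigenfunction, with $\phi_0<1$, and $\sigma_0=\sigma_{\max}/2$, $p_0=p_{\max}/2$. Then $u_0\in E_k$ for large $k$. By Proposition \ref{prop:good}, we may choose the multiple so that a prescribed point $x_0$ is good. All data close to $u_0$ then satisfy $\delta(x_0)\ge\delta_0$, with one $\delta_0>0$. Let $\psi_h$ be the difference of the solutions with data $u_0+h$ and $u_0-h$.

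\begin{proposition}\label{prop:opt}
\begin{enumerate}[(i)]
\item For every $k\ge2$, there are arbitrarily small non-zero $h\in E_k$ such that $u_0\pm h\in\Iad$ and
\[
\norm{\psi_h(0)}\ge e^{T\mu_k-K_T}\norm{\psi_h(T)}.
\]
\item There is a sequence of non-zero functions $h$, bounded in $\VV$ and tending uniformly to $0$, such that $u_0\pm h\in\Iad$ and
\[
\norm{\psi_h(0)}\ge C^{-1}\bigl|\log\norm{\psi_h(T)}\bigr|^{-1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The map $h\mapsto\psi_h(T)$ is odd and continuous. If $h\ne0$ and $\psi_h(T)\perp E_{k-1}$, then $\mu(T)\ge\mu_k$, and \eqref{eq:full} gives
\begin{equation}\label{eq:low}
\norm{\psi_h(0)}\ge e^{T\mu_k-K_T}\norm{\psi_h(T)}.
\end{equation}

(i) We have $E_k\subset C^1(\overline\Omega)$, and $\dn\phi_0<0$. So $u_0\pm h\in\Iad$ for $h$ on a small sphere of $E_k$. By the Borsuk--Ulam theorem, the projection of $\psi_h(T)$ onto $E_{k-1}$ vanishes at some point of this sphere.

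(ii) Divide a fixed closed cube in $\Omega$ into $L^N$ equal cubes. Let $\chi_i$ be rescaled copies of one smooth bump function, one supported in each cube. For $s\in[-1,1]^{L^N}$, let $h$ have first component $L^{-1}\sum_is_i\chi_i$ and other components zero. These functions are bounded in $\VV$, and $u_0\pm h\in\Iad$ for large $L$.

Let $k=\lfloor L^N/2\rfloor$. The $k$-skeleton of the cube $[-1,1]^{L^N}$ is $(k-1)$-connected, and $s\mapsto-s$ acts freely on it. By Dold's theorem \cite{Do}, every odd continuous map from such a complex to $\R^k$ has a zero. Hence $\psi_h(T)\perp E_k$ for some $s$ in the skeleton. At least half of the coordinates of $s$ equal $\pm1$, so $\norm h\ge1/(CL)$. By \eqref{eq:low} and the Weyl bound $\mu_{k+1}\ge L^2/C$, valid for large $L$, we have $\norm{\psi_h(T)}\le Ce^{-L^2/C}$. This proves (ii).
\end{proof}

\begin{remark}
Assume the hypotheses of Theorem \ref{thm:sharp} and $\eta\ge\lambda$. The best Lipschitz constant on $E_k$ near $u_0$ then satisfies
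\[
\log C_s=T\mu_k+O(\sqrt{\mu_k}\log\mu_k),
\]
whether one measures $\Mc\psi(T)$ on $\omega$ or $\psi(T)$ on $\Omega$. The lower bound does not conflict with the formula in \cite[Theorem 3.10]{BCFLR}. The quantity $Q_2$ there involves a $\VV$-bound for the unit vectors of $\Lambda$, so it grows with $\Lambda$.
\end{remark}

\begin{remark}
The conditions $\phi_0\not\equiv0$ and $m_1\ne0$ are necessary. If either fails, then $(\phi,p)$ does not depend on $\sigma_0$. Likewise, $(\phi,\sigma)$ does not depend on $p_0$, so the PSA must be measured if $p_0$ is to be recovered.
\end{remark}

\section{Conclusions}\label{sec4}

The Lipschitz stability of \cite{BCFLR} persists when the nutrient is not measured and the other fields are known only on a set of positive measure. For non-resonant data, the tumour image alone determines both the initial tumour and the initial nutrient. When a piece of the boundary is analytic, this loss of data does not worsen the optimal logarithmic exponent. If also $\eta\ge\lambda$, it does not change the leading term of $\log C_s$.

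Three questions remain open. First, we have not decided uniqueness in case (T) for the resonant data of Proposition \ref{prop:good}(ii). If $\nu=\theta_j\kappa$, the $j$-th block has a non-trivial kernel, so the compatibility conditions alone do not settle the question. Second, our explicit rates need an analytic piece of the boundary; for a general $C^2$ domain, the constant in Theorem \ref{thm:lip} comes from compactness. Third, for $\lambda>\eta$ we obtain the correct order of $\log C_s$, but not its leading coefficient.

The information on the nutrient enters through the boundary flux of the tumour. The constants in our estimates may therefore be large when the tumour is far from the boundary, and we have not tracked their dependence on $\delta_0$ or on $T$.

\end{document}
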